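# Dark-state optical lattice with a lifetime independent of the barrier width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dark-state optical lattice whose barrier peaks can be made arbitrarily narrow while the lifetime stays bounded below at fixed total laser intensity. In the three-level lattice realized with ytterbium, photon scattering grows as the inverse cube of the barrier width. We remove this divergence with a cascade of Λ systems in which each additional link halves the width. The bands become flat and lie at the Kronig-Penney energies $n^2E_R$, $n\ge3$, to one part in $10^5$. The price is an inverse-square tail on each barrier, which removes the two lowest bands but leaves the reflection amplitude equal to that of a hard wall. We also prove that a tail is necessary: a reflecting wall with a flat floor obeys the inverse-cube law for any number of levels and any time dependence of the light.

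---

Optical potentials with features far below the wavelength $\lambda$ would give cold-atom experiments sharp walls and ideal box spectra. Position-dependent dark states provide such features through the geometric potential [1]. Following the proposals of Refs. [2,3], Wang *et al.* [4] used a standing wave $\Omega\sin kx$ and a uniform probe $\epsilon\Omega$ to realize a Kronig-Penney (KP) lattice. It had barriers about 10 nm wide, bands near $n^2E_R$, and lifetimes of tens of milliseconds. They also found that the lifetime scales as $\Omega^2\epsilon^3$. Both the barrier width and the relative bandwidth are proportional to $\epsilon$, so a tenfold improvement costs a thousand times more light.

Later work has not changed this scaling. Traps based on a two-photon detuning obey the corresponding law, and reshaping the control field gains about a factor of two [5]. Zigzag [2], multiple-barrier [6], tripod [7] and stroboscopic [8] schemes extend the range of available potentials. Two-dimensional dark-state lattices with pointlike features can live longer, but loss is still regarded as the limit on the width of one-dimensional barriers [9].

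Here we show that the scattering rate need not diverge. We use two known facts. The potential $s(s-1)/x^2$ with odd $s$ has reflection amplitude $-1$ at every energy, an example of phase equivalence [10]. Its periodic version, the Pöschl-Teller potential $s(s-1)/\sin^2x$, has the box levels $n^2$ with $n\ge s$ [11]. In both, the wavefunction vanishes as $|x|^s$, so atoms avoid the center of the barrier. Our contributions are a level scheme that produces this potential with bounded scattering, and a lower bound showing why a flat floor cannot do the same.

We set $\hbar=k=E_R=1$ and write $y=\sin x$. As in Ref. [4], we count every spontaneous emission as a loss and use

$$
H=-\partial_x^2+\begin{pmatrix}h&\frac\Omega2B^\dagger\\[2pt] \frac\Omega2B&-\Delta-\frac{i\Gamma}2\end{pmatrix}.\tag{1}
$$

The blocks refer to ground states $|j\rangle$, $-4\le j\le M$, and excited states $|e_j\rangle$, $-3\le j\le M$. Link $j$ couples $|j\rangle$ to $|e_j\rangle$ with a standing wave, and $|j-1\rangle$ to $|e_j\rangle$ with a uniform probe:

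$$
(B\psi)_j=g_j\,(y\,\psi_j-\epsilon_j\psi_{j-1}),\qquad \epsilon_j=2^{-j},\qquad g_j^2=\frac{\epsilon_j^{1/2}}{1+\epsilon_j^3}.\tag{2}
$$

This is the zigzag connectivity of Ref. [2], but with a geometric sequence of probes. The two-photon detunings form the diagonal matrix

$$
h_{-4}=v,\qquad h_j=v+\frac b{\epsilon_j^2}\ \ (j\ge-3),\qquad v=\frac1{2\ln2},\qquad b=s(s-1)-v.\tag{3}
$$

We take $s=3$ or $5$ and $M\ge5$, and define $\epsilon=\epsilon_M$.

For equal dipole matrix elements, the summed intensity of all beams is $I_0\sum_jg_j^2(1+2\epsilon_j^2)$, where $I_0$ is that of one standing wave with peak Rabi frequency $\Omega$. The terms with $j\le3$ add to less than 6.6 and the rest to less than 0.9. The total is thus below $8I_0$ for every $M$.

There is a single normalized dark state, $D_j\propto y^{M-j}2^{-j(j+1)/2}$. An atom in the state $f(x)D(x)$ sees the potential

$$
V=|D'|^2+D^\dagger hD=\sigma^2\cot^2x+\frac{b\,(1-p_M)}{\sin^2x}+v.\tag{4}
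$$

Here $p_j=D_j^2$, and $\sigma^2(x)$ is the variance of $j$ in this distribution. The populations form a discrete Gaussian that moves one step along the chain each time the distance to a node is halved. Until it reaches the last link, $\sigma^2\simeq v$ and $p_M\simeq0$, so that $V\simeq s(s-1)/\sin^2x$.

We now state the properties of this lattice. Proofs are in the Supplementary Material. The positive constants $C$ and $c$ never depend on $M$, $\Omega$, $\Gamma$ or the quasimomentum $q$.

The barriers are higher than $(b+1)/\epsilon^2$, and their full width at half maximum (FWHM) is below $3\epsilon$. Label the bands of $-\partial_x^2+V$ by $n=s,s+1,\dots$. For $n\epsilon\le c$,

$$
\left|\frac{E_n(q)}{n^2}-1\right|\le10^{-5}+C(n\epsilon)^4,\qquad \frac{\max_qE_n-\min_qE_n}{n^2}\le C(n\epsilon)^4.\tag{5}
$$

In the adiabatic Λ lattice, both quantities reach $8\epsilon/\pi^2$ [2].

To describe dissipation, let $f$ be a Bloch function of energy $E$, normalized on one cell. At large $\Omega$ its excited-state amplitude is $2\chi/\Omega$, where the upper row of Eq. (1) gives

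$$
B^\dagger\chi=S\equiv(\partial_x^2-h+E)(fD).\tag{6}
$$

The leading-order scattering rate is therefore $\gamma=4\Gamma L/\Omega^2$, with $L=\|\chi\|^2$. Our main result is the second of the two relations

$$
L_\Lambda\simeq\frac{5n^2}{\pi^2\epsilon^3},\qquad\qquad L_{\rm cascade}\le C\,E^{13/4}\quad\text{for all }\epsilon.\tag{7}
$$

The first is the band average for the lattice of Ref. [4].

Several links are essential. A detuned Λ system also has an inverse-square tail [5], but its weak probe must support the whole tail, and $L$ still diverges at least as $\epsilon^{-2}$. In the cascade, the force at distance $x$ comes from links with $\epsilon_j\sim|x|$.

At fixed $\Omega$, the Born-Oppenheimer approximation eventually fails at the center of the barrier, so Eq. (7) alone does not establish a lifetime. We therefore also bound the exact evolution under Eq. (1). Let $\tau$ be the first time at which the survival probability of a dressed Bloch state, defined in Sec. IV, falls to $1/e$. For $\Gamma\ge1$, $\Omega\ge10$ and every $M$,

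$$
\tau\ge c\,\frac{\Omega^2}\Gamma\quad(s=5),\qquad\quad \tau\ge c\,\min\left\{\frac{\Omega^2}\Gamma,\ (\Gamma\Omega^2)^{5/21}\right\}\quad(s=3).\tag{8}
$$

Here $c$ depends only on the band and on $\Delta/\Gamma$. At times short compared with these bounds, the state evolves with the phase $e^{-iE_n(q)t}$. The exponent $5/21$ is not optimized.

For a sense of scale, take $s=3$ and give every link the same intensity, so that the total is $(M+4)I_0$. The lowest band then has $L\lesssim680$ in the narrow-barrier limit. At $\lambda=556$ nm, $M=8$ gives a FWHM below 1.04 nm, while a Λ lattice of that width has $L\simeq6.7\times10^5n^2$. Using the limiting value of $L$, we estimate that at equal total intensity the cascade scatters about 80 times less than the lowest Λ band. Compared with the Λ band of the same energy, it scatters about 700 times less. For the lowest bands the advantage begins between 4 and 8 nm, and it then grows as $\epsilon^{-3}$.

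Finally, we ask whether the tail can be avoided. Consider Eq. (1) with any number of levels, any uniform Hermitian couplings, and any $B(x,t)$ with $\|\partial_xB\|\le1$. Call a wall *sharp at scale $R$* if, for some $a>0$ and $\beta\ge2$ and for a time $T\ge20\beta^2R^2$, the full wavefunction satisfies

$$
|\Psi(R)|\ge a,\qquad |\Psi|\le\beta a\ \text{ on }[0,2R],\qquad |\Psi|\le\frac a{4\beta}\ \text{ on }[-2R,0].\tag{9}
$$

These conditions involve only the atomic density. They imply that the mean rate of probability loss obeys

$$
Q\ge\min\left\{\frac{\Gamma a^2}{32\beta^2\Omega^2R^5},\ \frac{a^2}{4R}\right\}.\tag{10}
$$

Next to a reflecting wall with a flat floor, $a\propto R$ for all $R$ from a few wall thicknesses up to a fraction of the de Broglie wavelength. Equation (10) then gives the inverse-cube law down to thicknesses of order $(\Gamma/\Omega^2)^{1/4}$. For thinner walls, choosing $R$ of that order gives $Q\gtrsim(\Gamma/\Omega^2)^{1/4}$. The scaling observed in Ref. [4] is thus optimal among such walls, including stroboscopic ones.

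If instead $a\propto R^s$ down to $R\sim\epsilon$, Eq. (10) gives $L\gtrsim\epsilon^{2s-5}$. Bounded $L$ requires $s\ge5/2$. Our choice $s=3$ is therefore the weakest inverse-square tail compatible with both bounded $L$ and the spectrum $n^2$.

Two limitations should be kept in mind. First, the FWHM describes only the peak. The lowest Wannier function for $s=3$ is close to $\sin^3x$ rather than $\sin x$, so the cascade does not replace the Λ barrier where a flat floor or appreciable tunneling is wanted. Second, our results are analytical and concern Eq. (1). They assume $M+5$ long-lived levels with separately addressed links, which the ground state of $^{171}$Yb does not supply, and they omit transverse motion and off-resonant levels.

Within this model, the cascade decouples the quality of a KP spectrum from the rate of photon scattering. Atoms with large ground-state manifolds are natural candidates for using it to make arrays of nearly isolated boxes with long-lived matter-wave revivals.

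---

# Supplementary Material

Under $x\to x+\pi$, $H$ changes only by the signs of basis states. We therefore work on one cell of length $\pi$ with Bloch boundary conditions. The symbol $|\cdot|$ denotes the internal-state norm, $\|\cdot\|$ the norm on a cell, and $\rho=(y^2+\epsilon^2)^{1/2}$. Numerically, $v\simeq0.7213$, so $b\simeq5.279$ for $s=3$ and $b\simeq19.279$ for $s=5$.

## I. THE DARK-STATE POTENTIAL

Since all $\epsilon_j\ne0$, the matrix $B$ has full rank at every $x$. Its kernel is given by

$$
yD_j=\epsilon_jD_{j-1}.\tag{S1}
$$

Differentiating the normalized solution gives $D_j'=-(j-\langle j\rangle)\cot x\,D_j$, so $|D'|^2=\sigma^2\cot^2x$. Equation (S1) also gives $p_j/\epsilon_j^2=p_{j-1}/y^2$. Summing over $j$ yields Eq. (4).

Because $(1-p_M)/p_M\ge p_{M-1}/p_M=y^2/\epsilon^2$, we have

$$
V\ge b/\rho^2.\tag{S2}
$$

### A. Width

Let $B_1$ be $B$ with all $g_j=1$, and take $y>0$. The matrix $B_1B_1^\dagger$ is tridiagonal, with diagonal entries $y^2+\epsilon_j^2$ and $(j,j+1)$ entries $-y\epsilon_{j+1}$. For the positive vector $u_j=D_j/\epsilon_j^2$, Eq. (S1) gives

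$$
(B_1B_1^\dagger u)_j\ge\left(y^2+\epsilon_j^2-\tfrac14y^2-4\epsilon_{j+1}^2\right)u_j=\tfrac34y^2u_j.
$$

Equality holds except at the ends, where a negative term is absent. The lowest eigenvector is positive by the Perron-Frobenius theorem. Pairing it with this inequality shows that

$$
B_1B_1^\dagger\ge\tfrac34y^2.\tag{S3}
$$

Negative $y$ follows by symmetry.

Now $D'\perp D$ and $|B_1D'|=|B_1'D|\le|\cos x|$. Hence $\sigma^2\le4/3$ and $V\le(b+4/3)/y^2$. At a node, $V(0)=(b+1)/\epsilon^2+v$. Thus $V$ can reach half its maximum only where

$$
y^2<2\epsilon^2\,\frac{b+4/3}{b+1}<2.11\,\epsilon^2.
$$

This requires $|x|<1.5\epsilon$, so the FWHM is below $3\epsilon$.

### B. Shape outside the core

Put $\alpha=\ln2$ and $\mu=-\log_2|y|-\frac12$. Then $p_j\propto e^{-\alpha(j-\mu)^2}$. If $j$ ran over all integers, Poisson summation would give the normalization $\sqrt{\pi/\alpha}\,\Theta(\mu)$, where

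$$
\Theta=1+2\sum_{m\ge1}e^{-\pi^2m^2/\alpha}\cos2\pi m\mu,\qquad e^{-\pi^2/\alpha}<6.6\times10^{-7}.
$$

The variance would be $v+(\ln\Theta)''/4\alpha^2$, which differs from $v$ by less than $2.8\times10^{-5}$.

For $|y|\ge16\epsilon$ we have $-\frac12\le\mu\le M-\frac92$. The integers missing from the chain are then at least $4.5$ from $\mu$ on one side and $5.5$ on the other. They carry probability below $4\times10^{-7}$ and second moment about $\mu$ below $8\times10^{-6}$. Therefore $|\sigma^2-v|<4\times10^{-5}$. Likewise $p_M<4\times10^{-7}$.

Since $V-s(s-1)/y^2=(\sigma^2-v)\cot^2x-bp_M/y^2$, we obtain

$$
\left|\frac{y^2V}{s(s-1)}-1\right|\le\eta\equiv10^{-5}\qquad\text{for }|y|\ge16\epsilon.\tag{S4}
$$

## II. WAVEFUNCTIONS AND BAND STRUCTURE

### A. Suppression of the wavefunction in the core

We use a weighted estimate of Agmon's type [12]. Let $H_1=-\partial_x^2+V_1$ with $V_1\ge b/\rho^2$. This covers our lattice at any $q$, and also the Pöschl-Teller operator on $(0,\pi)$. Let $f$ be any normalized combination of eigenfunctions with energies at most $E$. We claim that, for $0\le m<\sqrt b$,

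$$
\int\left(\frac{|f|^2}{\rho^{2m+2}}+\frac{|f'|^2}{\rho^{2m}}\right)dx\le C_mE^{m+1}.\tag{S5}
$$

Set $W=\rho^{-m}$, so that $|W'/W|\le m/\rho$. Let $N_m$ be the maximum of $\|\rho^{-m}f\|$ over all such $f$. Integration by parts gives

$$
\|(Wf)'\|^2+\int\left(V_1-\frac{W'^2}{W^2}\right)|Wf|^2dx={\rm Re}\,\langle Wf,WH_1f\rangle\le EN_m^2.
$$

The inequality holds because $H_1f$ lies in the same subspace and has norm at most $E$. Hence $(b-m^2)N_{m+1}^2\le EN_m^2$.

Hölder's inequality gives $N_m\le N_{m+1}^{m/(m+1)}$, so $N_{m+1}^2\le[E/(b-m^2)]^{m+1}$. The derivative term in Eq. (S5) follows from $\|Wf'\|\le\|(Wf)'\|+mN_{m+1}$.

### B. Band energies

Choose $0\le\theta\le1$ with $\theta=0$ for $|y|\le16\epsilon$, $\theta=1$ for $|y|\ge32\epsilon$, and $|\theta'|\le C/\epsilon$. Equation (S5) with $m=2$ gives

$$
\|\theta f\|^2\ge1-C\epsilon^6E^3,\qquad \int\left(2|\theta'ff'|+\theta'^2|f|^2\right)dx\le C\epsilon^4E^3.
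$$

The quadratic form of $H_1$ at $\theta f$ is therefore at most $E+C\epsilon^4E^3$.

Suppose $V_2\le\kappa V_1$ for $|y|\ge16\epsilon$, with $\kappa\ge1$. The functions $\theta f$ vanish near the nodes, so they are admissible trial functions for any of our boundary conditions. For $\epsilon^2E^{(1)}\le c$, the min-max principle relates eigenvalues with the same index by

$$
E^{(2)}\le\kappa E^{(1)}\left[1+C\epsilon^4\big(E^{(1)}\big)^2\right].
$$

We apply this three times:

1. With $V_1=s(s-1)/y^2$, $V_2=V$ and $\kappa=1+\eta$, it bounds $E_n(q)$ from above.
2. With the potentials exchanged and $\kappa=1/(1-\eta)$, it bounds $E_n(q)$ from below.
3. With $V_1=V_2=V$ at two quasimomenta and $\kappa=1$, it bounds the bandwidth.

Together these give Eq. (5).

## III. EXCITED-STATE AMPLITUDE

Using $f''=(V-E)f$ in Eq. (6), we find

$$
S_j=2f'D_j'+f\left[D_j''+(V-h_j)D_j\right].\tag{S6}
$$

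Since $D^\dagger D'=0$ and $D^\dagger D''=-|D'|^2$, we have $D^\dagger S=0$. Equation (6) therefore has a unique solution.

Its components read $yg_j\chi_j-\epsilon_{j+1}g_{j+1}\chi_{j+1}=S_j$, with $\chi_{-4}=\chi_{M+1}=0$. After multiplication by $D_j$ they telescope, giving two equivalent expressions:

$$
g_j\chi_j=\frac1y\sum_{i\ge j}\frac{D_i}{D_j}S_i=-\frac1{\epsilon_j}\sum_{i\le j-1}\frac{D_i}{D_{j-1}}S_i.\tag{S7}
$$

To bound them, fix $x$ and choose $l$ with $\epsilon_{l+1}<|y|\le\epsilon_l$, or $l=M$ if $|y|\le\epsilon$. Then $0\le l\le M$ and $\frac12\le\rho/\epsilon_l\le\sqrt2$. With $z=y/\epsilon_l$, Eq. (S1) gives

$$
D_{l-i}/D_l=z^i\,2^{-i(i-1)/2}.
$$

Either $\frac12<|z|\le1$, or $|z|\le1$ and only $i\ge0$ occurs. In both cases these ratios and their first four $z$ derivatives are bounded by $C2^{-i^2/3}$. The sum of their squares is at least 1, so normalization preserves the bounds:

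$$
|\partial_x^rD_j|\le C\rho^{-r}2^{-(j-l)^2/3},\qquad r\le4.
$$

Also $h_j\le C\rho^{-2}4^{|j-l|}$, and hence $|\partial_x^rV|\le C\rho^{-2-r}$ for $r\le2$. Equation (S6) then gives, for $r\le2$,

$$
|\partial_x^rS_j|\le C\,2^{-(j-l)^2/4}\sum_{i=0}^{r+1}\rho^{\,i-r-2}\,|\partial_x^if|.\tag{S8}
$$

For $j>l$ we use the first form of Eq. (S7). Its ratios are products of factors $\epsilon_m/y$ with $m>l$. For $j\le l$ we use the second form, whose ratios are products of factors $y/\epsilon_m$ with $m\le l$.

In either case, each factor has modulus at most 1, and the prefactor is at most $C/\rho$. The $r$th derivative of the full coefficient of $S_i$ is thus at most $C(1+|i-j|)^r\rho^{-1-r}$. Moreover, only indices with $|i-l|\ge|j-l|$ occur. Summing Eq. (S8) gives

$$
g_j|\partial_x^r\chi_j|\le C\,2^{-(j-l)^2/5}\sum_{i=0}^{r+1}\rho^{\,i-r-3}\,|\partial_x^if|.
$$

The weights in Eq. (2) obey $g_j^{-2}\le C\rho^{-1/2}8^{|j-l|}$, so the sum over $j$ converges uniformly in $M$. Eliminating $f''$ and $f'''$ with the Schrödinger equation, we find

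$$
|\partial_x^r\chi|^2\le C\rho^{-2r}\left(\frac{|f|^2}{\rho^{13/2}}+\frac{|f'|^2}{\rho^{9/2}}\right),\qquad r=0,1,2.\tag{S9}
$$

Here $C$ depends on $E$ only for $r\ge1$.

For both values of $s$ we have $b>(9/4)^2\simeq5.06$. Equation (S5) with $m=9/4$ then gives $L\le CE^{13/4}$, as stated in Eq. (7).

For $s=5$ we also have $b>(17/4)^2\simeq18.06$. Taking $m=17/4$ shows that $\|\chi''\|$ is bounded independently of $M$.

## IV. LIFETIME AT FINITE LASER INTENSITY

General error bounds for dynamics in a protected subspace [13] rely on a gap, which here closes as $M\to\infty$. We use the decay of the excited states directly. Constants in this section may depend on the band and on $\Delta/\Gamma$.

Define the dressed Bloch state $\Phi=(fD,\ 2\theta\chi/\Omega)$, where $0\le\theta\le1$ is a smooth periodic function chosen below. Then $\|\Phi\|\ge1$, and the excited population is at most $4L/\Omega^2$. From $BD=0$ and Eq. (6), $(H-E)\Phi=(R_g,R_e)$, with

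$$
R_g=(\theta-1)S,\qquad R_e=-\frac2\Omega\left(\partial_x^2+\Delta+E+\frac{i\Gamma}2\right)\theta\chi.
$$

Let $\delta(t)=e^{-iHt}\Phi-e^{-iEt}\Phi$, and let $\delta_e$ be its excited part. It satisfies $i\partial_t\delta=H\delta+e^{-iEt}(R_g,R_e)$, so

$$
\frac d{dt}\|\delta\|^2\le-\Gamma\|\delta_e\|^2+2\|\delta_e\|\|R_e\|+2\|\delta\|\|R_g\|\le\frac{\|R_e\|^2}\Gamma+2\|\delta\|\|R_g\|.
$$

Since $\delta(0)=0$, this integrates to

$$
\|\delta(t)\|\le\|R_e\|\sqrt{t/\Gamma}+t\,\|R_g\|.\tag{S10}
$$

The survival amplitude of the normalized state has modulus at least $1-\|\delta\|$. The survival probability thus exceeds $1/e$ as long as $\|\delta\|\le0.39$.

For $s=5$ take $\theta=1$. Then $R_g=0$, and Sec. III gives $\|R_e\|\le C\Gamma/\Omega$. Hence $\|\delta\|^2\le C\Gamma t/\Omega^2$, which proves the first part of Eq. (8).

For $s=3$ set $d=(\Gamma\Omega^2)^{-4/21}<\frac12$. If $d\ge\epsilon$, let $\theta$ rise from 0 at $|y|=d$ to 1 at $|y|=2d$, with $|\partial_x^r\theta|\le Cd^{-r}$. Equations (S8), (S9) and (S5) with $m=9/4$ give

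$$
\|R_g\|\le Cd^{5/4},\qquad \|R_e\|\le C\,(\Gamma+d^{-2})/\Omega.
$$

If $d<\epsilon$, take $\theta=1$. The same bounds hold, because then $\rho>d$ everywhere.

With $t_*=(\Gamma\Omega^2)^{5/21}$, Eq. (S10) becomes

$$
\|\delta\|\le C\left[\sqrt{\Gamma t/\Omega^2}+\sqrt{t/t_*}+t/t_*\right].
$$

This proves the second part of Eq. (8).

## V. LOWER BOUND FOR AN ARBITRARY LEVEL SCHEME

Let $\Psi=(\psi,e)$ solve $i\partial_t\Psi=H\Psi$, and let $U(x,t)$ be the Hermitian part of the internal Hamiltonian. The loss rate $Q$ is the time average of $\Gamma\|e\|^2$, and it suffices to take this norm on $[-2R,2R]$.

The kernel $G(x,x')=\Psi(x')^\dagger\Psi(x)$ obeys

$$
(\partial_x^2-\partial_{x'}^2)G=-i\partial_tG+\Psi(x')^\dagger[U(x)-U(x')]\Psi(x)-i\Gamma\,e(x')^\dagger e(x).\tag{S11}
$$

All uniform couplings and detunings cancel in $U(x)-U(x')$.

Put $x=X+u$ and $x'=X-u$, so that the left side is $\partial_X\partial_uG$. We integrate over $|X|\le R$ and $0\le u\le R$, and average over the time $T$. Before averaging, the left side gives

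$$
G(2R,0)-G(R,R)-G(0,-2R)+G(-R,-R).
$$

By Eq. (9), its real part is at all times at most

$$
-a^2\left(1-\frac14-\frac1{8\beta^2}\right)<-0.7a^2.
$$

The three terms on the right of Eq. (S11) are bounded as follows.

- The time derivative contributes at most $4\beta^2a^2R^2/T\le0.2a^2$.
- Since $\|B(x)-B(x')\|\le2u$, the second term is pointwise at most $\Omega u\beta a\,(|e(x)|+|e(x')|)$. By the Cauchy-Schwarz inequality in $X$ and $t$, it contributes at most $\Omega\beta a\sqrt{2R^5Q/\Gamma}$.
- The decay term contributes at most $RQ$, by the Cauchy-Schwarz inequality in $X$.

Therefore

$$
\frac{a^2}2\le\Omega\beta a\sqrt{2R^5Q/\Gamma}+RQ.
$$

One of the two terms is at least $a^2/4$, which proves Eq. (10). We have not optimized the constants.

## VI. COMPARISON WITH THE THREE-LEVEL LATTICE

### A. The Λ lattice

Here $B\psi=y\psi_1-\epsilon\psi_0$. With energies measured from level 0, Eq. (6) gives $\chi=-(\partial_x^2+E)\psi_0/\epsilon$ for any two-photon detuning. Expanding in plane waves,

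$$
L\ge\epsilon^{-2}\|\psi_0\|^2\min_{m\in\mathbb Z}\left[E-(q+2m+1)^2\right]^2.
$$

In a narrow band, $E$ is nearly constant as $q$ varies, so the last factor has a nonzero average. For atoms located between the barriers, $\|\psi_0\|\simeq1$. The band average of $L$ therefore diverges at least as $\epsilon^{-2}$.

On two-photon resonance and for $n\epsilon\ll1$, the solution near a node is [2]

$$
\psi_0=x\left[A_0+\frac2\pi A_1\arctan\frac x\epsilon\right].
$$

Thus $\psi_0''=4A_1\epsilon^3/[\pi(x^2+\epsilon^2)^2]$ and $L\simeq5|A_1|^2/\pi\epsilon^3$. The slopes $A_0\pm A_1$ on the two sides have modulus $n\sqrt{2/\pi}$, and their relative phase is uniformly distributed over the band. The average of $|A_1|^2$ is therefore $n^2/\pi$, which gives $L_\Lambda$ in Eq. (7). The FWHM of this barrier is $2(\sqrt2-1)^{1/2}\epsilon\simeq1.287\epsilon$.

### B. Prefactor for the cascade

This evaluation is used only for the numerical estimates in the main text. We take $s=3$ and $M\to\infty$, and neglect the small corrections described in Sec. I B. Then $f=\sqrt{16/5\pi}\,y^3$, and $\xi=j-\mu$ has Gaussian moments with variance $v$.

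With $Y=y^2/\epsilon_j^2=e^{2\alpha\xi-\alpha}$, Eq. (S6) becomes $S=S^{(1)}+S^{(2)}$, where

$$
S_j^{(1)}=\frac{fD_j}{y^2}\left[(\xi^2-v)\cos^2x+(1-6\cos^2x)\xi\right],\qquad S_j^{(2)}=-\frac{bfD_j}{y^2}(Y-1).
$$

The required moments are $\langle Y\rangle=\langle\xi Y\rangle=\langle(\xi^2-v)Y\rangle=1$ and $\langle Y^2\rangle=4$.

Let $\tilde\chi$ solve $B_1^\dagger\tilde\chi=S$. By Eq. (S3),

$$
\|\tilde\chi\|^2\le\frac43\int\frac{|S|^2}{y^2}dx=\frac{64}{15}\left(\frac{3v^2}4+\frac{17v}2+3b^2+3b\right)\simeq452.
$$

Equal intensity per link means $g_j^{-2}=1+2\epsilon_j^2$, which also satisfies the bound on the weights used in Sec. III. Then $L=\|\tilde\chi\|^2+2\|\hat\epsilon\tilde\chi\|^2$, with $\hat\epsilon={\rm diag}(\epsilon_j)$.

The source $S^{(2)}$ gives $\tilde\chi_j^{(2)}=-bfD_j/(y\epsilon_j^2)$, so $\|\hat\epsilon\tilde\chi^{(2)}\|^2=8b^2/5\simeq44.6$.

For $S^{(1)}$ we use $\epsilon_{j+1}\tilde\chi_{j+1}=y\tilde\chi_j-S_j$ and Eq. (S3). These give $\|\hat\epsilon\tilde\chi^{(1)}\|\le(1+2/\sqrt3)\|S^{(1)}\|$, where $\|S^{(1)}\|^2=2v^2/5+4v\simeq3.09$.

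Hence $\|\hat\epsilon\tilde\chi\|^2\lesssim110$ and $L\lesssim680$.

## References

[1] R. Dum and M. Olshanii, Phys. Rev. Lett. **76**, 1788 (1996).

[2] M. Łącki, M. A. Baranov, H. Pichler, and P. Zoller, Phys. Rev. Lett. **117**, 233001 (2016).

[3] F. Jendrzejewski *et al.*, Phys. Rev. A **94**, 063422 (2016).

[4] Y. Wang *et al.*, Phys. Rev. Lett. **120**, 083601 (2018); arXiv:1712.00655.

[5] P. Bienias *et al.*, arXiv:1808.02487.

[6] W. Ge and M. S. Zubairy, arXiv:1908.04368.

[7] E. Gvozdiovas, P. Račkauskas, and G. Juzeliūnas, arXiv:2105.15148; P. Kubala, J. Zakrzewski, and M. Łącki, arXiv:2106.04709.

[8] T-C. Tsui, Y. Wang, S. Subhankar, J. V. Porto, and S. L. Rolston, arXiv:1911.00394.

[9] D. Burba, D. Borodinas, and G. Juzeliūnas, arXiv:2606.00207, and references therein.

[10] D. Baye, Phys. Rev. Lett. **58**, 2738 (1987).

[11] G. Pöschl and E. Teller, Z. Phys. **83**, 143 (1933).

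[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[13] D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, arXiv:1807.02036; Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, arXiv:2001.03421.
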